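\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\NSym}{\operatorname{NSym}}
\newcommand{\Peak}{\operatorname{Peak}}
\newcommand{\SO}{\mathrm{SO}}
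\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\bPi}{\overline{\Pi}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bGamma}{\overline{\Gamma}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\renewcommand{\emptyset}{\varnothing}

\title{The Peak Algebra as a Cohomology Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Stembridge's algebra of peak quasisymmetric functions is the integral cohomology Hopf algebra of the loop space of the Thom space $\MSpin(3)$. Replacing $\Spin(3)$ by $\SO(3)$ gives its saturation, the lattice of integer solutions of the generalized Dehn--Sommerville relations. These relations come from reversing a loop, and we find their form in every complex-oriented cohomology theory. The descents-to-peaks map and the inclusions of the rings of Schur $Q$- and $P$-functions are all induced by maps of spaces.
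\end{abstract}

\maketitle

\section{Introduction}

Schur's $Q$-functions govern the Schubert calculus of isotropic Grassmannians. Let $\Gamma\subset\bGamma$ be the $\ZZ$-spans of the functions $Q_\lambda$ and $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$ respectively, where $\lambda$ ranges over strict partitions. For the infinite Lagrangian and maximal orthogonal Grassmannians, Pragacz \cite{Pra91} identified these bases with the Schubert bases under isomorphisms
\[
H^\bullet(\LG)\cong\Gamma\qquad\text{and}\qquad H^\bullet(\OG)\cong\bGamma.
\]
By Bott periodicity \cite{Bot59} both are loop spaces: $\LG\simeq\Omega\Symp$ and $\OG\simeq\Omega_0\SO$. In the same way the ring of all symmetric functions is $H^\bullet(\Omega\SU)$.

Each of these three rings has a quasisymmetric enlargement. For the last it is the ring $\QSym$, with its basis of fundamental functions $F_{n,D}$ indexed by subsets $D\subseteq\{1,\ldots,n-1\}$. The other two were found by Stembridge \cite{Ste97}. A \emph{peak set} of degree $n\ge1$ is a subset $\Lambda\subseteq\{2,\ldots,n-1\}$ with no two consecutive elements, and its \emph{peak function} is
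\[
K_{n,\Lambda}=2^{|\Lambda|+1}\,\bK_{n,\Lambda},
\qquad\text{where}\qquad
\bK_{n,\Lambda}=\sum_{D\,:\,\Lambda\subseteq D\triangle(D+1)}F_{n,D}.
\]
Together with $1$, the $K_{n,\Lambda}$ span the \emph{peak algebra} $\Pi\supset\Gamma$ over $\ZZ$, and the $\bK_{n,\Lambda}$ span its saturation $\bPi\supset\bGamma$ in $\QSym$. The ring $\Pi$ is also the image of the \emph{descents-to-peaks map} $\Theta\colon\QSym\to\QSym$, recalled in Section~\ref{sec:comb}.

Baker and Richter \cite{BR08} proved that $\QSym\cong H^\bullet(\Omega\Sigma\CP^\infty)$ as Hopf algebras, and Pechenik and Satriano \cite{PS22} developed a Schubert calculus on this space. This leaves the realization problem for the other two rings: are $\Pi$ and $\bPi$ the integral cohomology rings of loop spaces, compatibly with the maps from $\Gamma$ and $\bGamma$? We know of no earlier model for either ring, nor of a place where the problem is stated in print. The construction of Baker and Richter cannot be reused, because neither ring is the cohomology of a space $\Omega\Sigma Y$ (Proposition~\ref{prop:noJames}).

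We solve the problem for both rings. Let $\MSpin(3)$ and $\MSO(3)$ be the Thom spaces of the universal $3$-plane bundles over $B\Spin(3)$ and $B\SO(3)$. The first is also known as the infinite quaternionic quasi-projective space \cite{Jam76}. Quasisymmetric functions of degree $n$ are placed in cohomological degree $2n$.

\begin{maintheorem}[Theorems~\ref{thm:spin} and~\ref{thm:so}]\label{mainA}
There are isomorphisms of graded Hopf algebras over $\ZZ$
\[
H^\bullet(\Omega\MSpin(3))\cong\Pi
\qquad\text{and}\qquad
H^\bullet(\Omega\MSO(3))\cong\bPi.
\]
For either Thom space $X$ there are maps $\Sigma\CP^\infty\to X\to\Sigma\CP^\infty$. After looping, the first induces the inclusion into $\QSym$ and the second induces $\Theta$.
\end{maintheorem}

The powers of $2$ separating $K_{n,\Lambda}$ from $\bK_{n,\Lambda}$ thus record the difference between $\Spin(3)$ and $\SO(3)$. Although $\MSO(3)$ has $2$-torsion in infinitely many degrees, its loop space has none, and the cohomology of the loop space is even a polynomial ring over $\ZZ$ (Corollary~\ref{cor:poly}).

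\subsection{The Dehn--Sommerville relations}

Bayer and Billera \cite{BB85} determined the linear relations among the flag numbers of Eulerian posets. Billera and Liu \cite{BL00} expressed them as the single identity $H(-t)H(t)=1$, where $H(t)=1+H_1t+H_2t^2+\cdots$ has noncommuting coefficients. Over $\QQ$ the resulting algebra is dual to the peak algebra \cite{BMSW00}, and the coordinates of an Eulerian poset in the basis $\bK_{n,\Lambda}$ form its $\mathbf{cd}$-index \cite{BHW03}.

In our model this identity says that a loop and its reverse cancel. That explanation is not special to ordinary cohomology. Let $h$ be a complex-oriented commutative ring spectrum, and let $\iota(t)=-t+\cdots$ be the inverse series of its formal group law.

\begin{maintheorem}[Theorem~\ref{thm:relations}]\label{mainB}
The Pontryagin ring of $\Omega\MSO(3)$ is
\[
h_\bullet(\Omega\MSO(3))\cong\frac{h_\bullet\langle H_1,H_2,\ldots\rangle}{\big\langle\text{coefficients of }H(\iota(t))H(t)-1\big\rangle}.
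\]
Dually, $h^\bullet(\Omega\MSO(3))$ is the ring of quasisymmetric power series over $h^\bullet$ that are unchanged when two adjacent arguments $\iota(t),t$ are inserted in any position.
\end{maintheorem}

For symmetric functions this is the $Q$-cancellation property. It was studied in $K$-theory by Ikeda and Naruse \cite{IN13}, and for general $h$, in connection with $\Omega\Symp$ and $\Omega_0\SO$, by Nakagawa and Naruse \cite{NN16}.

\subsection{Schubert classes}

Stembridge expanded each $Q_\lambda$ as a sum of peak functions. The next result shows that his formula computes the pullback of a Schubert class.

\begin{maintheorem}[Theorem~\ref{thm:schubert}]\label{mainC}
There are maps $\Omega\MSpin(3)\to\LG$ and $\Omega\MSO(3)\to\OG$ which induce the inclusions $\Gamma\subset\Pi$ and $\bGamma\subset\bPi$.
\end{maintheorem}

Our models are topological, and we do not settle the algebraic version of the problem. We do show that the basis dual to the peak functions cannot be represented by toric subvarieties of $\LG$ (Proposition~\ref{prop:notoric}).

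\begin{question}
Is the inclusion $\Gamma\subset\Pi$ induced by a closed ind-subvariety of $\LG$?
\end{question}

\subsection{Outline}
Section~\ref{sec:comb} collects what we need about peak functions. Section~\ref{sec:thom} constructs the maps of Theorem~\ref{mainA}, and Section~\ref{sec:cohom} computes the two cohomology rings. Sections~\ref{sec:DS} and~\ref{sec:iso} prove Theorems~\ref{mainB} and~\ref{mainC}. Section~\ref{sec:obs} contains the two obstructions mentioned above.

\section{Combinatorics of the peak algebra}\label{sec:comb}

Coefficients are integers unless stated otherwise. The ring $\QSym$ has the monomial and fundamental bases
\[
M_\alpha=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}
\qquad\text{and}\qquad
F_{n,D}=\sum_{\substack{i_1\le\cdots\le i_n\\ i_k<i_{k+1}\text{ for }k\in D}}x_{i_1}\cdots x_{i_n},
\]
where $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a composition. Its graded Hopf dual is $\NSym=\ZZ\langle H_1,H_2,\ldots\rangle$, with coproduct $H(t)\mapsto H(t)\otimes H(t)$. The words $H_\alpha=H_{\alpha_1}\cdots H_{\alpha_\ell}$ are dual to the $M_\alpha$, or equivalently
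\begin{equation}\label{eq:pairing}
\langle H(x_1)\cdots H(x_r),f\rangle=f(x_1,\ldots,x_r)\qquad\text{for }f\in\QSym.
\end{equation}

Put $\Peak(D)=\{i\in D\mid i\ge2,\ i-1\notin D\}$, and define $\Theta$ by $\Theta(1)=1$ and $\Theta(F_{n,D})=K_{n,\Peak(D)}$. Its image is $\Pi$.

\begin{fact}[{\cite{Ste97}, \cite[Example 4.9]{ABS06}}]\label{fact:theta}
The map $\Theta$ is a Hopf algebra endomorphism of $\QSym$. Its adjoint is the ring endomorphism of $\NSym$ with $H(t)\mapsto H(-t)^{-1}H(t)$.
\end{fact}

A \emph{peak composition} is a composition in which every part except possibly the last is at least $2$. Taking proper partial sums identifies the peak compositions of $n$ with the peak sets of degree $n$. Their number $f_n$, with $f_0=1$, satisfies
\begin{equation}\label{eq:fib}
\sum_{n\ge0}f_nq^n=1+\frac{q}{1-q-q^2}=\frac{1}{1-(q+q^3+q^5+\cdots)}.
\end{equation}

The following lemma goes back to \cite{Ste97}. We include a proof because the exact lattices matter here.

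\begin{lem}\label{lem:lattice}
The $\bK_{n,\Lambda}$ are a basis of a direct summand of the degree $n$ part of $\QSym$. Hence $\Pi$ and $\bPi$ have rank $f_n$ in degree $n$, and $\bPi=\QQ\Pi\cap\QSym$. For every odd prime $p$, the $K_{n,\Lambda}$ are linearly independent in $\QSym\otimes\FF_p$.
\end{lem}

\begin{proof}
Let $\Lambda,\Lambda'$ be peak sets of degree $n$. The coefficient of $F_{n,\Lambda'}$ in $\bK_{n,\Lambda}$ is $1$ if $\Lambda$ lies in the disjoint union of the pairs $\{i,i+1\}$ for $i\in\Lambda'$, and is $0$ otherwise. Each pair contains at most one element of $\Lambda$. So a nonzero coefficient with $\Lambda\ne\Lambda'$ forces either $|\Lambda|<|\Lambda'|$, or $|\Lambda|=|\Lambda'|$ and $\sum\Lambda>\sum\Lambda'$. The square matrix of these coefficients is therefore unitriangular in a suitable order, which gives all the claims.
\end{proof}

\begin{eg}\label{eg:small}
In degrees at most $3$ we have $\bK_{1,\emptyset}=M_1$, $\bK_{2,\emptyset}=M_2+2M_{11}$, and
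\[
\bK_{3,\emptyset}=M_3+2M_{12}+2M_{21}+4M_{111},\qquad \bK_{3,\{2\}}=M_{12}+M_{21}+2M_{111}.
\]
Thus $\bK_{1,\emptyset}^2=\bK_{2,\emptyset}$ while $K_{1,\emptyset}^2=2K_{2,\emptyset}$. In particular $\Pi$ and $\bPi$ are not isomorphic as graded rings.
\end{eg}

\section{Two Thom spaces}\label{sec:thom}

In this section we factor $\Theta$ through the cohomology of each of our loop spaces.

\subsection{The sphere bundle}

Let $G$ be either $\Spin(3)$, the group of unit quaternions, or its quotient $\SO(3)$. It acts by conjugation on the space $V\cong\RR^3$ of imaginary quaternions. The action on the unit sphere is transitive, and the stabilizer of $\qi$ is a circle $T$. Let $\mathcal V=EG\times_GV$ be the associated bundle over $BG$. We write
\[
B=S(\mathcal V)=EG/T\qquad\text{and}\qquad X=D(\mathcal V)/S(\mathcal V)
\]
for its unit sphere bundle and its Thom space. So $B\simeq\CP^\infty$, and $X$ is $\MSpin(3)$ or $\MSO(3)$. The space $X$ is $2$-connected and of finite type, and it is the mapping cone of the projection $B\to BG$.

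The group $T$ acts faithfully on a complex line: on $\CC\subset\HH$ by left multiplication if $G=\Spin(3)$, and on $\CC\qj\subset V$ if $G=\SO(3)$. Let $L$ be the associated line bundle on $B$ and put $x=c_1(L^\vee)$, so that $H^\bullet(B)=\ZZ[x]$. Let $\beta_n\in H_{2n}(B)$ be dual to $x^n$, and put $\beta(t)=\sum_{n\ge0}\beta_nt^n$. The diagonal of $B$ sends $\beta(t)$ to $\beta(t)\otimes\beta(t)$.

Let $w\colon B\to B$ be the antipodal map $b\mapsto-b$. On $EG/T$ it is right translation by $\qj$, and conjugation by $\qj$ inverts $T$. Therefore
\begin{equation}\label{eq:w}
w^*L\cong L^\vee\qquad\text{and}\qquad w_*\beta(t)=\beta(-t).
\end{equation}

Fix a base point of $B$, and let $\eta\colon B\to\Omega\Sigma B$ send $b$ to the loop $s\mapsto[b,s]$, $0\le s\le1$, in the reduced suspension.

\begin{fact}[{\cite{BS53,BR08}}]\label{fact:BR}
For a connected CW complex $Y$ with free homology over $\ZZ$ or over a field, the Pontryagin ring $H_\bullet(\Omega\Sigma Y)$ is the tensor algebra on $\widetilde H_\bullet(Y)$. In particular, setting $H(t)=\eta_*\beta(t)$ gives Hopf algebra isomorphisms $H_\bullet(\Omega\Sigma B)\cong\NSym$ and $H^\bullet(\Omega\Sigma B)\cong\QSym$.
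\end{fact}

\subsection{Diameters as loops}

Both ends of a diameter of a fibre of $D(\mathcal V)$ map to the base point of $X$, so every oriented diameter is a loop.

\begin{defn}
Define $g\colon B\to\Omega X$ and $c\colon X\to\Sigma B$ by
\[
g(b)(s)=sb\quad(-1\le s\le1)
\qquad\text{and}\qquad
c(sb)=[b,s]\quad(0\le s\le1).
\]
Since $\Omega X$ is connected, $g$ is homotopic to a based map. Let $j\colon\Sigma B\to X$ be the adjoint of such a map, so that $\Omega j\circ\eta\simeq g$. We obtain homomorphisms
\[
\psi=(\Omega c)^*\colon\QSym\to H^\bullet(\Omega X)
\qquad\text{and}\qquad
\phi=(\Omega j)^*\colon H^\bullet(\Omega X)\to\QSym.
\]
\end{defn}

The map $c$ collapses the zero section. Let $g_r\colon B^r\to\Omega X$ send $(b_1,\ldots,b_r)$ to the concatenation $g(b_1)\cdots g(b_r)$. By \eqref{eq:pairing}, the map $\phi$ is given by
\begin{equation}\label{eq:phi}
\phi(a)(x_1,\ldots,x_r)=g_r^*a\in H^\bullet(B^r)=\ZZ[x_1,\ldots,x_r].
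\end{equation}

\begin{prop}\label{prop:factor}
For both choices of $G$ we have $\phi\circ\psi=\Theta$.
\end{prop}

\begin{proof}
For $s\le0$ we have $c(sb)=[-b,|s|]$. So $c$ carries the first half of $g(b)$ to the reverse of $\eta(-b)$, and the second half to $\eta(b)$. Reversal of loops induces the antipode, which inverts the grouplike series $H(-t)$. Using \eqref{eq:w}, we find
\[
(\Omega c)_*(\Omega j)_*H(t)=(\Omega c\circ g)_*\beta(t)=H(-t)^{-1}H(t).
\]
Since $(\Omega c)_*(\Omega j)_*$ is a ring homomorphism, it is the adjoint of $\Theta$ by Fact~\ref{fact:theta}.
\end{proof}

\section{Cohomology}\label{sec:cohom}

We now prove Theorem~\ref{mainA}. For $\Spin(3)$ we show that $\psi$ is surjective, and for $\SO(3)$ that $\phi$ is split injective. Both statements can be checked one prime at a time, using the Eilenberg--Moore spectral sequence.

\begin{fact}[{\cite{EM66}, \cite[Chapter 7]{McC01}}]\label{fact:EM}
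Let $k$ be a field, let $Y$ be a simply connected CW complex of finite type, and put $R=H^\bullet(Y;k)$. There is a spectral sequence, natural for based maps,
\[
E_2^{-s,d}=\operatorname{Tor}^R_{s}(k,k)_d\ \Longrightarrow\ H^{d-s}(\Omega Y;k),
\]
whose filtration is finite in each degree.
\end{fact}

Here $\operatorname{Tor}^R_s(k,k)$ is the homology of the bar complex, whose $s$th term is $\widetilde H^\bullet(Y;k)^{\otimes s}$. If $E_2$ lies in even total degrees then $E_2=E_\infty$. This happens when $\widetilde H^\bullet(Y;k)$ lies in odd degrees, for then all products of positive-degree classes vanish and
\begin{equation}\label{eq:trivial}
E_2^{-s,\bullet}=E_\infty^{-s,\bullet}=\widetilde H^\bullet(Y;k)^{\otimes s}.
\end{equation}
One such space is $\Sigma B$. Its reduced cohomology has a basis of suspended classes $\sigma x^n$ of degree $2n+1$, for $n\ge1$.

\subsection{The spin case}

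\begin{lem}\label{lem:good}
Let $k$ be a field, and suppose that $G=\Spin(3)$ or $\operatorname{char}k\ne2$. Then $H^\bullet(\Omega X;k)$ vanishes in odd degrees and has dimension $f_n$ in degree $2n$. Moreover $(\Omega c)^*$ is surjective with coefficients in $k$.
\end{lem}

\begin{proof}
Under either hypothesis $H^\bullet(BG;k)\to H^\bullet(B;k)=k[x]$ is injective with image $k[x^2]$. By the exact sequence of the mapping cone, $c^*\colon\widetilde H^\bullet(\Sigma B;k)\to\widetilde H^\bullet(X;k)$ is surjective, and the classes $c^*(\sigma x^n)$ with $n$ odd form a basis of its target. They have odd degree, so \eqref{eq:trivial} applies to $X$ as well as to $\Sigma B$. The dimension count is now \eqref{eq:fib}. The map on $E_\infty$ consists of tensor powers of $c^*$, so it is surjective, and hence so is $(\Omega c)^*$.
\end{proof}

The integral homology of $\Omega X$ is finitely generated in each degree. A summand of $p$-power order would contribute to $H^\bullet(\Omega X;\FF_p)$ in two consecutive degrees. So once the mod $p$ cohomology is known to be even for all $p$, it follows that the integral homology is free and even, and that $H^\bullet(\Omega X;\FF_p)=H^\bullet(\Omega X)\otimes\FF_p$. The rank in degree $2n$ is then $f_n$, by Lemma~\ref{lem:good} with $k=\QQ$. In this situation $H^\bullet(\Omega X)$ is a Hopf algebra, and $\phi,\psi$ are Hopf algebra maps because they are induced by loop maps.

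\begin{thm}\label{thm:spin}
For $X=\MSpin(3)$, the map $\phi$ is an isomorphism of Hopf algebras from $H^\bullet(\Omega X)$ onto $\Pi$, and it identifies $\psi$ with $\Theta$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:good} holds at every prime. Hence $H^\bullet(\Omega X)$ is free and even, and $\psi$ is surjective modulo every prime, so it is surjective. By Proposition~\ref{prop:factor} the image of $\phi$ is $\Theta(\QSym)=\Pi$. In each degree $\phi$ is then a surjection between free abelian groups of the same finite rank.
\end{proof}

\subsection{The orthogonal case}

Let $G=\SO(3)$. Only the prime $2$ remains, so put $k=\FF_2$ and $S=H^\bullet(BG;k)=k[w_2,w_3]$, where $w_2,w_3$ are the Stiefel--Whitney classes of $\mathcal V$. The Thom class restricts to $w_3$ on the zero section. By the Thom isomorphism, restriction to the zero section therefore identifies $H^\bullet(X;k)$ with the subring
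\[
R=k\oplus\mm\subset S,\qquad\mm=w_3S.
\]
Define the \emph{weight} of a monomial to be its exponent of $w_3$. This is a second grading on $R$, and hence on $\operatorname{Tor}^R(k,k)$. The weight one part $R_{(1)}$ has the basis
\[
y_n=w_2^{n-1}w_3\qquad(n\ge1),\qquad\deg y_n=2n+1.
\]

\begin{lem}\label{lem:jstar}
We have $j^*y_n=\sigma x^n$. Hence $j^*$ maps $R_{(1)}$ isomorphically onto $\widetilde H^\bullet(\Sigma B;k)$.
\end{lem}

\begin{proof}
The pullback of $\mathcal V$ to $B$ is $\RR\oplus L$, where the trivial line over $b$ is spanned by $b$. The map $\Sigma(B_+)\to X$ adjoint to $g$ is the map of Thom spaces given by the inclusion of this line. It pulls the Thom class back to the suspension of the mod $2$ Euler class of $L$, which is $\sigma x$. It is linear over $S$, and $w_2(\RR\oplus L)=x$. So it pulls $y_n$ back to $\sigma x^n$. Up to homotopy it is the composite of $j$ with $\Sigma(B_+)\to\Sigma B$, and the latter is injective on cohomology.
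\end{proof}

The next lemma says that $R$ is a Koszul algebra in the sense of Priddy \cite{Pri70}.

\begin{lem}\label{lem:koszul}
For every $s\ge0$, the space $\operatorname{Tor}^R_s(k,k)$ is concentrated in weight $s$.
\end{lem}

\begin{proof}
The ideal $y_1R=kw_3\oplus w_3^2S$ is a free $R$-module on a generator of weight one, and it contains $\mm^2$. So $\mm$ annihilates the quotient $W=\mm/y_1R$, whose basis $y_2,y_3,\ldots$ has weight one. For $s\ge0$ we obtain an exact sequence
\[
\operatorname{Tor}^R_s(y_1R,k)\longrightarrow\operatorname{Tor}^R_s(\mm,k)\longrightarrow W\otimes\operatorname{Tor}^R_s(k,k),
\]
whose middle term is $\operatorname{Tor}^R_{s+1}(k,k)$. The left term has weight one if $s=0$ and vanishes otherwise. By induction on $s$ the right term has weight $s+1$, and so the middle term does too.
\end{proof}

\begin{prop}\label{prop:mod2}
For $X=\MSO(3)$, the cohomology $H^\bullet(\Omega X;\FF_2)$ vanishes in odd degrees, and $(\Omega j)^*$ is injective with coefficients in $\FF_2$.
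\end{prop}

\begin{proof}
In the bar complex of $R$, the weight $s$ part of $\mm^{\otimes s}$ is $R_{(1)}^{\otimes s}$, and the weight $s$ part of $\mm^{\otimes(s+1)}$ is zero. By Lemma~\ref{lem:koszul}, $\operatorname{Tor}^R_s(k,k)$ is therefore the space of cycles in $R_{(1)}^{\otimes s}$. The tensor $y_{n_1}\otimes\cdots\otimes y_{n_s}$ has total degree $2(n_1+\cdots+n_s)$. So the spectral sequence of $X$ collapses, and its abutment is even.

By \eqref{eq:trivial} for $\Sigma B$, the map induced by $j$ on $E_\infty^{-s,\bullet}$ is the restriction of
\[
(j^*)^{\otimes s}\colon R_{(1)}^{\otimes s}\longrightarrow\widetilde H^\bullet(\Sigma B;k)^{\otimes s}
\]
to these cycles. It is injective by Lemma~\ref{lem:jstar}. As the filtrations are finite, $(\Omega j)^*$ is injective.
\end{proof}

\begin{thm}\label{thm:so}
For $X=\MSO(3)$, the map $\phi$ is an isomorphism of Hopf algebras from $H^\bullet(\Omega X)$ onto $\bPi$, and it identifies $\psi$ with $\Theta$.
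\end{thm}

\begin{proof}
By Lemma~\ref{lem:good} and Proposition~\ref{prop:mod2}, $H^\bullet(\Omega X)$ is free and even, of rank $f_n$ in degree $2n$. By Proposition~\ref{prop:factor}, the image of $\phi$ contains $\Pi$. For odd $p$, Lemma~\ref{lem:lattice} then shows that $\phi\otimes\FF_p$ has rank at least $f_n$ in degree $2n$, so it is injective. It is injective for $p=2$ by Proposition~\ref{prop:mod2}.

Thus in degree $2n$ the map $\phi$ is an isomorphism onto a direct summand of rank $f_n$ containing the degree $n$ part of $\Pi$. By Lemma~\ref{lem:lattice}, the only such summand is the degree $n$ part of $\bPi$.
\end{proof}

Hazewinkel \cite{Haz01} proved that $\QSym$ is a polynomial ring over $\ZZ$. Example~\ref{eg:small} shows that $\Pi$ is not, although $\Pi\otimes\QQ$ is; see \cite{Li16}. For $\bPi$ we can follow the local-to-global argument that Baker and Richter \cite{BR08} used for $\QSym$.

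\begin{cor}\label{cor:poly}
The ring $H^\bullet(\Omega\MSO(3))\cong\bPi$ is a polynomial ring over $\ZZ$.
\end{cor}

\begin{proof}
Let $k$ be a prime field. By Lemma~\ref{lem:lattice}, $\bPi\otimes k$ embeds in a power series ring, so it is a domain. Borel's theorem \cite[\S7]{MM65} states that a connected commutative Hopf algebra of finite type over a perfect field is a tensor product of algebras with one generator. Hence $\bPi\otimes k$ is a polynomial ring. The number $\ell_n$ of its generators of degree $n$ is determined by $\prod_n(1-q^n)^{-\ell_n}=\sum_nf_nq^n$, so it does not depend on $k$. The group of indecomposables of $\bPi$ in degree $n$ is therefore free of rank $\ell_n$. Lifting bases of these groups gives a surjection onto $\bPi$ from a polynomial ring of the same rank in every degree.
\end{proof}

\section{The Dehn--Sommerville relations}\label{sec:DS}

Throughout this section $X=\MSO(3)$, and $h$ is a complex-oriented commutative ring spectrum. We now take $x=c_1(L^\vee)\in h^2(B)$. Then $h^\bullet(B^r)=h^\bullet[[x_1,\ldots,x_r]]$, and $h_\bullet(B)$ is free on classes $\beta_n$ dual to the $x^n$, with $\beta_n$ coming from $\CP^n$ \cite[Part II]{Ada74}. Since $w^*x=\iota(x)$, equation \eqref{eq:w} becomes $w_*\beta(t)=\beta(\iota(t))$. Put
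\[
u(t)=\sum_{n\ge0}u_nt^n=g_*\beta(t)
\qquad\text{and}\qquad
u_\alpha=u_{\alpha_1}\cdots u_{\alpha_\ell}\in h_{2|\alpha|}(\Omega X).
\]
A \emph{quasisymmetric power series} of degree $d$ is a possibly infinite sum $\sum a_\alpha M_\alpha$ with $a_\alpha\in h^{d-2|\alpha|}$. Formula \eqref{eq:phi} defines a ring homomorphism $\phi$ from $h^\bullet(\Omega X)$ to such series, namely $\phi(a)=\sum_\alpha\langle u_\alpha,a\rangle M_\alpha$.

Let $I\subset h_\bullet\langle H_1,H_2,\ldots\rangle$ be the two-sided ideal generated by the coefficients of $H(\iota(t))H(t)-1$.

\begin{lem}\label{lem:span}
The quotient $h_\bullet\langle H_1,H_2,\ldots\rangle/I$ is spanned over $h_\bullet$ by the $H_\alpha$ with $\alpha$ a peak composition.
\end{lem}

\begin{proof}
Call $|\alpha|$ the size of the word $H_\alpha$. For $m\ge1$, the coefficient of $t^{m+1}$ in $H(\iota(t))H(t)$ is $\sum_{i=0}^{m+1}(-1)^iH_iH_{m+1-i}$ plus a combination of words of smaller size. Modulo $I$, the word $H_1H_m$ is thus a combination of words of smaller size and words of size $m+1$ with first part at least $2$.

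If $\alpha$ is not a peak composition then $H_\alpha$ has a factor $H_1H_m$. Rewriting this factor gives words that are smaller, or of the same size and lexicographically larger. The process therefore terminates.
\end{proof}

\begin{thm}\label{thm:relations}
The assignment $H_n\mapsto u_n$ induces an isomorphism
\[
h_\bullet\langle H_1,H_2,\ldots\rangle/I\cong h_\bullet(\Omega X),
\]
and the $u_\alpha$ indexed by peak compositions form an $h_\bullet$-basis. The map $\phi$ identifies $h^\bullet(\Omega X)$ with the ring of quasisymmetric power series $f$ such that
\begin{equation}\label{eq:cancel}
f(x_1,\ldots,x_i,\iota(t),t,x_{i+1},\ldots,x_r)=f(x_1,\ldots,x_r)\qquad\text{for all }0\le i\le r.
\end{equation}
\end{thm}

\begin{proof}
The loop $g(-b)$ is the reverse of $g(b)$, so the map $b\mapsto g(-b)g(b)$ is null-homotopic. Applying it to $\beta(t)$ gives $u(\iota(t))u(t)=1$. Hence $H_n\mapsto u_n$ kills $I$. By Lemma~\ref{lem:span}, the isomorphism will follow from the assertion about the basis.

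First take ordinary integral homology. By Theorem~\ref{thm:so} and Lemma~\ref{lem:lattice} the map $\phi$ is split injective, so its adjoint $H_\alpha\mapsto u_\alpha$ is surjective. Thus the $f_n$ classes $u_\alpha$ indexed by peak compositions of $n$ span $H_{2n}(\Omega X)$. This group is free of rank $f_n$, so they form a basis.

For general $h$, the Atiyah--Hirzebruch spectral sequence has $E^2=H_\bullet(\Omega X)\otimes h_\bullet$. The class $u_\alpha$ comes from the class $\beta_{\alpha_1}\times\cdots\times\beta_{\alpha_\ell}$ on $\prod_i\CP^{\alpha_i}$, which is represented on $E^2$ by a fundamental class. So the ordinary class $u_\alpha\otimes1$ is a permanent cycle representing it. The basis just found therefore consists of permanent cycles. All differentials vanish, and the corresponding $u_\alpha$ form an $h_\bullet$-basis of $h_\bullet(\Omega X)$.

Since this module is free, $h^\bullet(\Omega X)$ is its $h_\bullet$-linear dual. So $\phi$ is injective, and its image is the annihilator of $I$. The ideal $I$ is spanned by the coefficients of the series
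\[
H(x_1)\cdots H(x_i)\,\big(H(\iota(t))H(t)-1\big)\,H(x_{i+1})\cdots H(x_r).
\]
By \eqref{eq:pairing}, a series $f$ annihilates these exactly when it satisfies \eqref{eq:cancel}.
\end{proof}

\begin{eg}
In ordinary homology the first two relations are $u_1^2=2u_2$ and $u_1u_2=u_2u_1$. The group $H_6(\Omega\MSO(3))$ has the basis $u_3,\ u_2u_1$. By Example~\ref{eg:small}, the basis dual to $\bK_{3,\emptyset},\ \bK_{3,\{2\}}$ is $u_3,\ u_2u_1-2u_3$.
\end{eg}

\section{Isotropic Grassmannians}\label{sec:iso}

\subsection{Recollections on Bott's maps}

Consider one of the groups $\Symp(n)$, $\SO(2n)$, $\SU(2n)$, each contained in $\SU(2n)$. Fix in it a traceless element $J_0$ with $J_0^2=-1$. Sending a conjugate $J$ of $J_0$ to its $\sqrt{-1}$-eigenspace in $\CC^{2n}$ identifies the conjugacy class with the Lagrangian, maximal orthogonal, or ordinary Grassmannian of $n$-planes. Let $\mathcal S$ be the tautological bundle. Bott's map sends $J$ to the loop $\exp(\theta J)\exp(-\theta J_0)$, where $0\le\theta\le\pi$. This formula commutes with the inclusions into $\SU(2n)$.

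\begin{fact}[{\cite{Bot59}}]\label{fact:bott}
As $n\to\infty$ these maps give homotopy equivalences $\LG\simeq\Omega\Symp$, $\OG\simeq\Omega_0\SO$ and $B\mathrm U\simeq\Omega\SU$. For a finite complex $Y$, the resulting group isomorphism $K(Y)\cong[Y,\Omega\mathrm U]$ sends a subbundle $\mathcal W$ of a trivial bundle to the family of loops acting by $z\in S^1$ on $\mathcal W$ and by $1$ on $\mathcal W^\perp$.
\end{fact}

Concatenation and pointwise multiplication of loops give the same group structure on $[Y,\Omega\mathrm U]$. Define $q_n\in\Gamma$ by $\sum_nq_n=\prod_i(1+x_i)/(1-x_i)$. These elements generate $\Gamma\otimes\QQ=\bGamma\otimes\QQ$.

\begin{fact}[{\cite[\S6]{Pra91}}]\label{fact:pragacz}
There are ring isomorphisms $\Gamma\cong H^\bullet(\LG)$ and $\bGamma\cong H^\bullet(\OG)$ with $q_n\mapsto c_n(\mathcal S^\vee)$. They carry the $Q_\lambda$, respectively the $P_\lambda$, to the Schubert classes.
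\end{fact}

\subsection{The comparison maps}

Let $\mathcal H=EG\times_G\HH$, where $\Spin(3)$ acts on $\HH$ by left multiplication and $\SO(3)$ acts by conjugation. In the first case $\mathcal H$ is a right quaternionic line bundle, and we embed it isometrically in the trivial bundle $\HH^\infty$. In the second it is a real bundle of rank four, and we embed it isometrically in $\RR^\infty$.

In both cases the multiplication $V\times\HH\to\HH$ is $G$-equivariant. So $v\in D(\mathcal V)$ acts on the corresponding fibre of $\mathcal H$ by left multiplication by the unit quaternion $-\exp(\pi v)$, which equals $1$ when $|v|=1$. Extending by the identity on the orthogonal complement gives based maps
\[
\MSpin(3)\to\Symp\qquad\text{and}\qquad\MSO(3)\to\SO.
\]
Looping and applying Fact~\ref{fact:bott}, we obtain a map $\rho$ from $\Omega X$ to $\LG$ or $\OG$ respectively.

\begin{thm}\label{thm:schubert}
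The composite $\phi\circ\rho^*$ is the inclusion $\Gamma\subset\Pi$ if $G=\Spin(3)$, and is the inclusion $\bGamma\subset\bPi$ if $G=\SO(3)$.
\end{thm}

\begin{proof}
Over $b\in B$, split the fibre of $\mathcal H$ into the $\pm\sqrt{-1}$-eigenspaces of left multiplication by $b$. For $G=\Spin(3)$ we use the right complex structure $\HH=\CC\oplus\qj\CC$, and the eigenbundles are $L$ and $L^\vee$. For $G=\SO(3)$ we complexify $\HH=\CC\oplus\CC\qj$, and the eigenbundles are $\CC\oplus L$ and $\CC\oplus L^\vee$.

Along $g(b)$, the element $-\exp(\pi sb)$ acts by $z=-e^{\pi\sqrt{-1}\,s}$ on the first eigenbundle and by $z^{-1}$ on the second. As $s$ runs from $-1$ to $1$, the scalar $z$ winds once positively around $S^1$. By Fact~\ref{fact:bott}, on each finite subcomplex of $B$ the map $\rho\circ g$ pulls the stable class of $\mathcal S$ back to $[L]-[L^\vee]$. Concatenation of loops adds these classes, so
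\[
g_r^*\rho^*\Big(\sum_nc_n(\mathcal S^\vee)\Big)=\prod_{i=1}^r\frac{1+x_i}{1-x_i}.
\]
By \eqref{eq:phi} and Fact~\ref{fact:pragacz}, the ring homomorphism $\phi\circ\rho^*$ fixes every $q_n$. These generate its source rationally and $\QSym$ is torsion-free, so it is the inclusion.
\end{proof}

\section{Two obstructions}\label{sec:obs}

We finish by ruling out two simpler kinds of model.

\begin{prop}\label{prop:noJames}
There is no connected CW complex $Y$ of finite type for which $H^\bullet(\Omega\Sigma Y)$ is isomorphic to $\Pi$ or $\bPi$ as a graded ring.
\end{prop}

\begin{proof}
Suppose there is, and take coefficients in $\FF_3$. By Fact~\ref{fact:BR} and \eqref{eq:fib}, $\widetilde H_\bullet(Y)$ has one basis element $v_n$ of degree $2n$ for each odd $n$. For degree reasons every $v_n$ is primitive. Let $a\in H^2(\Omega\Sigma Y)$ be dual to $v_1$. The group $H_6(\Omega\Sigma Y)$ has the basis $v_1^3,v_3$, and
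\[
\langle v_1^3,a^3\rangle=3!=0,\qquad\langle v_3,a^3\rangle=0.
\]
So $a^3=0$. But by Lemma~\ref{lem:lattice}, both $\Pi\otimes\FF_3$ and $\bPi\otimes\FF_3$ are subrings of the domain $\QSym\otimes\FF_3$.
\end{proof}

\begin{prop}\label{prop:notoric}
Let $\kappa\in H_6(\Omega\MSpin(3))$ be the member of the basis dual to the peak functions that corresponds to $K_{3,\{2\}}$. Every effective algebraic cycle of class $\rho_*\kappa$ in a finite Lagrangian Grassmannian is a smooth quadric threefold. In particular it is not toric.
\end{prop}

\begin{proof}
The Pl\"ucker hyperplane class is $q_1=2M_1$. By Example~\ref{eg:small} we have $q_1^3=4K_{3,\emptyset}+2K_{3,\{2\}}$, so the cycle has degree $2$ by Theorem~\ref{thm:schubert}. Since $q_1^2=2q_2$, every surface in a Lagrangian Grassmannian has even degree, and so the cycle contains no plane. It therefore has no linear component, and is an irreducible quadric in some $\mathbb P^4$. A singular quadric threefold is a cone over a quadric surface and so contains a plane. Hence the quadric is smooth. It has Picard number one and is not $\mathbb P^3$, so it is not toric.
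\end{proof}

\begin{thebibliography}{BMSW00}

\bibitem[Ada74]{Ada74}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem[ABS06]{ABS06}
M.~Aguiar, N.~Bergeron, and F.~Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math. \textbf{142} (2006), 1--30.

\bibitem[BR08]{BR08}
A.~Baker and B.~Richter, \emph{Quasisymmetric functions from a topological point of view}, Math. Scand. \textbf{103} (2008), 208--242.

\bibitem[BB85]{BB85}
M.~M. Bayer and L.~J. Billera, \emph{Generalized Dehn--Sommerville relations for polytopes, spheres and Eulerian partially ordered sets}, Invent. Math. \textbf{79} (1985), 143--157.

\bibitem[BHW03]{BHW03}
L.~J. Billera, S.~K. Hsiao, and S.~van Willigenburg, \emph{Peak quasisymmetric functions and Eulerian enumeration}, Adv. Math. \textbf{176} (2003), 248--276.

\bibitem[BL00]{BL00}
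L.~J. Billera and N.~Liu, \emph{Noncommutative enumeration in graded posets}, J. Algebraic Combin. \textbf{12} (2000), 7--24.

\bibitem[BMSW00]{BMSW00}
N.~Bergeron, S.~Mykytiuk, F.~Sottile, and S.~van Willigenburg, \emph{Noncommutative Pieri operators on posets}, J. Combin. Theory Ser. A \textbf{91} (2000), 84--110.

\bibitem[Bot59]{Bot59}
R.~Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. (2) \textbf{70} (1959), 313--337.

\bibitem[BS53]{BS53}
R.~Bott and H.~Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem[EM66]{EM66}
S.~Eilenberg and J.~C. Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. \textbf{40} (1966), 199--236.

\bibitem[Haz01]{Haz01}
M.~Hazewinkel, \emph{The algebra of quasi-symmetric functions is free over the integers}, Adv. Math. \textbf{164} (2001), 283--300.

\bibitem[IN13]{IN13}
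T.~Ikeda and H.~Naruse, \emph{$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions}, Adv. Math. \textbf{243} (2013), 22--66.

\bibitem[Jam76]{Jam76}
I.~M. James, \emph{The topology of Stiefel manifolds}, London Math. Soc. Lecture Note Ser., vol.~24, Cambridge University Press, 1976.

\bibitem[Li16]{Li16}
Y.~Li, \emph{Toward a polynomial basis of the algebra of peak quasisymmetric functions}, J. Algebraic Combin. \textbf{44} (2016), 931--946.

\bibitem[McC01]{McC01}
J.~McCleary, \emph{A user's guide to spectral sequences}, second ed., Cambridge University Press, 2001.

\bibitem[MM65]{MM65}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem[NN16]{NN16}
M.~Nakagawa and H.~Naruse, \emph{Generalized (co)homology of the loop spaces of classical groups and the universal factorial Schur $P$- and $Q$-functions}, Schubert calculus, Osaka 2012, Adv. Stud. Pure Math., vol.~71, 2016, 337--417.

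\bibitem[PS22]{PS22}
O.~Pechenik and M.~Satriano, \emph{Quasisymmetric Schubert calculus}, arXiv:2205.12415.

\bibitem[Pra91]{Pra91}
P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Topics in invariant theory, Lecture Notes in Math., vol.~1478, Springer, 1991, 130--191.

\bibitem[Pri70]{Pri70}
S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem[Ste97]{Ste97}
J.~R. Stembridge, \emph{Enriched $P$-partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

\end{thebibliography}

\end{document}
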